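\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ii{{\rm i}}
\def\Aut{{\rm Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{Step graphons and the sizes of their samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two step graphons are weakly isomorphic as soon as the numbers of edges in their $k$-vertex samples have the same distribution for all~$k$. This answers the size forcing question of Vera T.~S\'os within the class of step graphons, for any number of steps. We also show that these distributions single out, among \emph{all} graphons, the graphon of every finite vertex-weighted graph and every rational step graphon with distinct degrees. It follows that a typical graphon, in the sense of Baire, is size forcing. The main step is to write a sum over all graphs in terms of one primitive element of a Hopf algebra and then to pass to finite characteristic.
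\end{abstract}

\section{Introduction}

{\it\bfseries The size forcing question.}
A {\it graphon\/} is a symmetric Borel function $W:[0,1]^2\to[0,1]$. Its {\it $k$-sample\/} is the random graph obtained by choosing independent uniform points $x_1,\dots,x_k$ and joining each pair $a<b$, independently, with probability $W(x_a,x_b)$. Two graphons are {\it weakly isomorphic\/} if their $k$-samples have the same distribution for all~$k$. Equivalently, they have the same densities
$$
t(G,W)=\E\prod_{ab\in E(G)}W(x_a,x_b)
$$
of all simple graphs~$G$, see~\cite{L12}.

Let $X_k(W)$ be the number of edges in the $k$-sample. We call $U$ and $W$ {\it size equivalent\/} if $X_k(U)$ and $X_k(W)$ have the same distribution for all~$k$. A graphon is {\it size forcing\/} if every graphon size equivalent to it is weakly isomorphic to it. In 2012, Vera T.~S\'os asked whether all graphons are size forcing, see~\cite{C16,CKP22}. The question is whether $\binom k2$ numbers for each~$k$ can replace the densities of all graphs with $k$ vertices.

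\bigskip
{\it\bfseries Step graphons.}
A {\it step graphon\/} is given by a partition of $[0,1]$ into sets of positive measures $w_1,\dots,w_q$, the {\it weights}, and a symmetric matrix $A=(A_{uv})$ of {\it values}. It equals $A_{uv}$ almost everywhere on the product of the $u$th and $v$th sets. Its samples are the stochastic block models. Lov\'asz and S\'os~\cite{LS08} proved that a step graphon is determined by finitely many individual densities.

Much less is known about sizes. The constant graphon $1/2$ is size forcing by results of Alon and of Sliacan, and all constant graphons are size forcing by results of Cs\'oka~\cite{C16} and of Fox, \L uczak and S\'os; see~\cite{CKP22} for the history. The closest work to ours is that of Cooley, Kang and Pikhurko~\cite{CKP22}. They proved that several families of graphons with two steps are size forcing, the largest being three-dimensional. We know of no published result for three or more steps.

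In this paper the number of steps is arbitrary. We show that size equivalent step graphons are always weakly isomorphic. For large classes of step graphons we show in addition that there is no other competitor.

\bigskip
{\it\bfseries Sums over all graphs.}
A related sum appears in the work of Chmutov, Kazarian and Lando~\cite{CKL20}. They sum an umbral invariant over all graphs by passing to spanning subgraphs of a complete graph and factoring out the edges between the blocks of a vertex partition. What remains depends only on primitive elements. The distribution of $X_k$ is a sum of this kind, and for a step graphon a similar computation expresses it through the $k$th power of a single primitive element.

In~\cite{CKL20} the summation erases almost all information about the invariant. Here we recover the information, using the fact that in characteristic~$p$ the $p$th power of a primitive element is again primitive.

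\section{Main results}\label{sM}

{\it\bfseries Graphons of graphs.}\\
A finite simple graph with positive vertex weights of sum~$1$ defines a step graphon whose matrix of values is the adjacency matrix.

\begin{theorem}\label{tg}
The graphon of any finite simple graph, with any positive vertex weights, is size forcing.
\end{theorem}

{\it\bfseries Rational step graphons.}\\
A step graphon is {\it rational\/} if all its weights and values are rational. The {\it degree\/} of its $u$th step is $d_u=\sum_vw_vA_{uv}$. A partition of $\{1,\dots,q\}$ is {\it equitable\/} if, for any two classes $C,C'$, the sum $\sum_{v\in C'}w_vA_{uv}$ is the same for all $u\in C$. We call a step graphon {\it rigid\/} if its only equitable partition is the partition into singletons. This is the case, for example, if the degrees are pairwise distinct.

\begin{theorem}\label{tr}
A rational step graphon is size forcing if it is rigid, or if it takes only the values $0$ and~$1$.
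\end{theorem}

In both theorems we first show that a size equivalent graphon must be a step graphon. The rest follows from our main statement, which has no hypotheses on the weights, the values or the numbers of steps.

\begin{theorem}\label{tm}
Any two size equivalent step graphons are weakly isomorphic.
\end{theorem}

These results imply that the answer to S\'os's question is typically positive.

\begin{theorem}\label{tb}
Size forcing graphons form a dense $G_\delta$ set in each of the following spaces:
\begin{itemize}
\item weak isomorphism classes of graphons, with the cut distance;
\item graphons, with the $L^1$ distance;
\item the space of parameters $(w,A)$ of step graphons with $q$ steps, for any~$q$.
\end{itemize}
\end{theorem}

For comparison, the graphons determined by finitely many densities form a meagre set~\cite[Theorem~7.12]{LS11}.

We do not prove that every step graphon is size forcing. For a step graphon not covered by Theorems~\ref{tg} and~\ref{tr}, our results exclude only competitors that are step graphons themselves. Nor do we treat the question for arbitrary pairs of graphons.

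\section{The Hopf algebra of graphs and sizes of samples}\label{sH}

Simple graphs span a graded Hopf algebra, in which the product is the disjoint union and the coproduct is the sum over all splittings of the vertex set into two parts. Its primitive space has a basis $\pi(G)$ indexed by connected graphs. An {\it umbral invariant\/}~\cite{CKL20} is a homomorphism of graded Hopf algebras from it to $\C[p_1,p_2,\dots]$, where $p_n$ is primitive of degree~$n$. To give such an invariant is to give numbers $b_G$, with $\pi(G)\mapsto b_Gp_{|V(G)|}$. The main theorem of~\cite{CKL20} shows that the sum of the invariant over all graphs, with coefficients $1/|\Aut(G)|$, depends only on the constants
$$
c_n=n!\sum_{G\text{ connected},\ |V(G)|=n}\frac{b_G}{|\Aut(G)|}.
$$

\begin{definition}
The {\it umbral invariant of a graphon\/} $W$ is given by $b_G=y^{|E(G)|}t(G,W)$, where $y$ is a parameter. The {\it size polynomials\/} of $W$ are
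$$
Z_k(W;y)=\E(1+y)^{X_k(W)}.
$$
\end{definition}

Given the sample points, the edges are independent. Hence
\begin{equation}\label{eZ}
Z_k(W;y)=\E\prod_{a<b}\bigl(1+yW(x_a,x_b)\bigr)=\sum_{G\subset K_k}y^{|E(G)|}\,t(G,W),
\end{equation}
where $G$ runs over the spanning subgraphs of the complete graph~$K_k$. This is equivalent to Cs\'oka's formula for the factorial moments of~$X_k$~\cite{C16}. Densities are multiplicative under disjoint union, so
$$
\sum_{k\ge0}Z_k(W;y)\frac{x^k}{k!}=\exp\sum_{n\ge1}c_n\frac{x^n}{n!}.
$$
Thus two graphons are size equivalent if and only if their umbral invariants have the same constants $c_n$ for all~$y$. They are weakly isomorphic if and only if the invariants themselves coincide.

\bigskip
{\it\bfseries Step graphons.}\\
For a step graphon, split the vertices of $K_k$ into blocks according to the steps containing the sample points. If the blocks have sizes $m=(m_1,\dots,m_q)$, then the sum over all sets of edges factors as
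$$
\kappa(m)=\prod_{u<v}(1+yA_{uv})^{m_um_v}\prod_u(1+yA_{uu})^{\binom{m_u}2}.
$$
The first product plays the role of the power of~$2$ contributed by the edges between blocks in~\cite{CKL20}. Consider the Hopf algebra of polynomials in primitive variables $\xi_1,\dots,\xi_q$, and the linear function $\ell$ on it with $\ell(\xi_1^{m_1}\cdots\xi_q^{m_q})=\kappa(m)$. Summing over the assignments of vertices to steps, we obtain the following formula.

\begin{proposition}\label{pP}
For a step graphon, $Z_k(W;y)=\ell(P^k)$, where $P$ is the primitive element $w_1\xi_1+\dots+w_q\xi_q$.
\end{proposition}

This formula makes sense over any ring containing the weights and values. Over a finite field with $Q$ elements, the element
\begin{equation}\label{eF}
P^{Q^n}=w_1\xi_1^{Q^n}+\dots+w_q\xi_q^{Q^n}
\end{equation}
is primitive again. So a group of $Q^n$ sample points behaves like a single point. This is a form of Lucas's congruence for multinomial coefficients.

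\begin{example}
Write $P_n$ for the path with $n$ vertices, and omit $W$ from the notation. Then
\begin{eqnarray*}
c_2&=&y\,t(K_2),\\
c_3&=&3y^2t(P_3)+y^3t(K_3),\\
c_4&=&y^3\bigl(12\,t(P_4)+4\,t(K_{1,3})\bigr)+\dots.
\end{eqnarray*}
The densities of the two trees with four vertices enter $c_4$ only through one linear combination.

Let $W$ be the graphon of a simple graph, with rational weights whose denominators are prime to~$3$. Take $k=94=1+3+9+81$ and put $(k_1,\dots,k_4)=(1,3,9,81)$. By Eq.~(\ref{eF}),
$$
Z_{94}(W;y)\equiv\sum_{u_1,\dots,u_4}w_{u_1}\cdots w_{u_4}\prod_{a<b}\bigl(1+y^{k_ak_b}A_{u_au_b}\bigr)\pmod 3.
$$
The six exponents $k_ak_b$ are distinct powers of~$3$. Therefore the coefficient of $y^{3+9+81}$ is $t(K_{1,3})$ and that of $y^{3+27+81}$ is $t(P_4)$, modulo~$3$. The two densities have been separated.
\end{example}

\section{General information on graphons and limit theorems}\label{sG}

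Here we state the known results used in the proofs.

\subsection{The space of graphons}

Weak isomorphism classes of graphons form a compact metric space with respect to the cut distance. The densities $t(G,\cdot)$ are continuous on it, and the graphons of finite graphs are dense. The cut distance does not exceed the $L^1$ distance. See~\cite{L12} for all these facts.

We shall also allow the sample points to have a distribution $\mu$ with a positive density on $[0,1]$. All the definitions and results carry over, by a change of variable. Integrals and norms are taken with respect to~$\mu$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Two limit theorems}

The first is the limit theorem for degenerate $U$-statistics~\cite[Sec.~5.5.2]{S80}.

\begin{proposition}\label{pU}
Let $U_0$ be a bounded symmetric kernel with $\int U_0(x,x')\,d\mu(x')=0$ for almost all~$x$, and let $\lambda_j$ be its nonzero eigenvalues. Then, as $k\to\infty$, the sum $\frac1{k-1}\sum_{a<b}U_0(x_a,x_b)$ converges in distribution to $\frac12\sum_j\lambda_j(g_j^2-1)$, where the $g_j$ are independent standard Gaussian variables.
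\end{proposition}

The second is the Edgeworth expansion for smooth functions, due to G\"otze and Hipp~\cite{GH78}. It holds for lattice distributions as well.

\begin{proposition}\label{pE}
Let $V=k^{-1/2}(\Phi_1+\dots+\Phi_k)$, where the $\Phi_a$ are independent, identically distributed, bounded and centered random vectors. Let $g$ be a centered Gaussian vector with the same covariance. There are differential operators $D_0=1,D_1,D_2,\dots$ with constant coefficients such that, for every~$L$,
$$
\E f(V)=\sum_{l=0}^Lk^{-l/2}\,\E(D_lf)(g)+O\bigl(k^{-(L+1)/2}\bigr)
$$
whenever $f$ is smooth and $|\partial^\alpha f(v)|\le C_\alpha(1+|v|)^{M+|\alpha|}$ for some $M$ and all~$\alpha$.
\end{proposition}

If the covariance is degenerate, one restricts to the span of the vectors. For fixed $M$ the admissible functions form a Fr\'echet space. So, by the Banach--Steinhaus theorem, the error term is uniform over any family of functions with common $M$ and~$C_\alpha$.

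\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{tm}}

Let $W$ and $W'$ be size equivalent step graphons. Suppose that
$$
\delta=t(G,W)-t(G,W')\ne0
$$
for a graph $G$ with vertices $1,\dots,r$. Let $R\subset\R$ be the ring generated by $1/2$, $1/\delta$, and the weights and values of both graphons. The quotient of a finitely generated ring by a maximal ideal is a finite field. Hence $R$ maps onto a field $F$ with an odd number $Q$ of elements, in which $\delta\ne0$. We work over $F$, where the identities $Z_k(W;y)=Z_k(W';y)$ remain true.

Let $k_1,\dots,k_r$ be powers of~$Q$, and let $k=k_1+\dots+k_r$. By Eq.~(\ref{eF}),
$$
P^k=\sum_{u_1,\dots,u_r}\ \prod_{a=1}^rw_{u_a}\xi_{u_a}^{k_a}.
$$
The value of $\ell$ on a monomial of degree $k$ is a product over all pairs of its $k$ factors. Sorting these pairs according to the $r$ groups, we get from Proposition~\ref{pP}
$$
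Z_k(W;y)=\sum_{u_1,\dots,u_r}\ \prod_aw_{u_a}\prod_{a<b}(1+yA_{u_au_b})^{k_ak_b}\prod_a(1+yA_{u_au_a})^{\binom{k_a}2}.
$$
For $c\in F$ we have
$$
(1+yc)^{k_ak_b}=1+y^{k_ak_b}c,\qquad
(1+yc)^{\binom{k_a}2}=\left(\frac{1+y^{k_a^2}c}{1+y^{k_a}c}\right)^{1/2}.
$$
Here the square root is the unique one with constant term~$1$; it exists because the characteristic is odd.

Introduce independent variables $z_{ab}$, $1\le a\le b\le r$, and $z_a$, $1\le a\le r$, and the formal power series over $F$
$$
S_W=\sum_{u_1,\dots,u_r}\ \prod_aw_{u_a}\prod_{a<b}(1+z_{ab}A_{u_au_b})\prod_a\left(\frac{1+z_{aa}A_{u_au_a}}{1+z_aA_{u_au_a}}\right)^{1/2}.
$$
It does not depend on $k_1,\dots,k_r$, and it turns into $Z_k(W;y)$ under the substitution
\begin{equation}\label{eS}
z_{ab}=y^{k_ak_b},\qquad z_a=y^{k_a}.
\end{equation}
Thus the series $S=S_W-S_{W'}$ vanishes under every such substitution. On the other hand, $S\ne0$, since its coefficient of $\prod_{ab\in E(G)}z_{ab}$ is~$\delta$.

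By Dickson's lemma, only finitely many monomials of $S$ are minimal with respect to divisibility. The degree in $y$ that a monomial acquires under~(\ref{eS}) is a polynomial in $k_1,\dots,k_r$, and different monomials give different polynomials. There are infinitely many powers of~$Q$, so we can choose $k_1,\dots,k_r$ among them in such a way that the minimal monomials acquire pairwise different degrees. Any other monomial of $S$ is a proper multiple of a minimal one and acquires a larger degree than that one. Hence exactly one monomial of $S$ acquires the lowest degree, and $S$ does not vanish under the substitution. This contradiction proves the theorem.

\subsection{Graphons of graphs: proof of Theorem~\ref{tg}}

Let $\omega=e^{2\pi\ii/3}$ and $\zeta_k(U)=\E\,\omega^{X_k(U)}$. In view of Theorem~\ref{tm}, it suffices to prove the next two propositions.

\begin{proposition}
If $W$ is the graphon of a weighted simple graph, then $\zeta_k(W)$ does not tend to~$0$.
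\end{proposition}

Indeed, $X_k(W)=f(m)$, where $m$ is the vector of block sizes and $f(m)=\sum_{u<v}A_{uv}m_um_v$. Expand $\omega^{f(m)}$ in the characters $\omega^{s\cdot m}$ of $\F_3^q$. We have $\E\,\omega^{s\cdot m}=(\sum_uw_u\omega^{s_u})^k$. This tends to $0$ unless $s=(c,\dots,c)$, in which case it equals $\omega^{ck}$. Therefore
$$
\tfrac13\bigl(\zeta_k(W)+\zeta_{k+1}(W)+\zeta_{k+2}(W)\bigr)\longrightarrow3^{-q}\sum_{m\in\F_3^q}\omega^{f(m)}.
$$
Since $f(-m)=f(m)$, the last sum lies in $1+2\Z[\omega]$, and so it is not zero.

\begin{proposition}
If $\zeta_k(U)$ does not tend to~$0$, then $U$ is a step graphon.
\end{proposition}

This is an inverse theorem of Littlewood--Offord type. Compare the decoupling method of~\cite{CTV06} and the theorem of Kwan and Sauermann~\cite{KS20}, in which concentration of a real quadratic polynomial forces it to be close to low rank.

For $0\le c\le1$ we have $|1+(\omega-1)c|\le1$, with equality only at the endpoints. Keeping in Eq.~(\ref{eZ}) only $\lfloor k/2\rfloor$ disjoint pairs, we get
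$$
|\zeta_k(U)|\le\Bigl(\iint|1+(\omega-1)U|\Bigr)^{\lfloor k/2\rfloor}.
$$
So $U$ takes the values $0$ and $1$ almost everywhere, and we may assume that it does so everywhere.

For two pairs of points ${\bf x}=(x^0,x^1)$ and ${\bf z}=(z^0,z^1)$ put
$$
\Delta({\bf x},{\bf z})=U(x^1,z^1)-U(x^0,z^1)-U(x^1,z^0)+U(x^0,z^0)\in\F_3.
$$
Let $\theta_r$ be the probability that the matrix $(\Delta({\bf x}_a,{\bf z}_b))_{a,b\le r}$ is nonsingular, all the points being independent, and let $\theta_0=1$. We claim that, for $r\ge1$,
\begin{equation}\label{eL}
\theta_r>0\quad\Longrightarrow\quad\limsup_{k\to\infty}|\zeta_k(U)|\le(\sqrt3/2)^r.
\end{equation}

Generate the sample by choosing independent pairs ${\bf x}_1,\dots,{\bf x}_k$ and independent fair bits $\varepsilon_1,\dots,\varepsilon_k$, and taking the points $x_a^{\varepsilon_a}$. There are $\lfloor k/(2r)\rfloor$ disjoint groups of $2r$ indices. Hence, with probability tending to~$1$, the pairs admit disjoint $r$-element sets of indices $I,J$ with nonsingular matrix $M=(\Delta({\bf x}_a,{\bf x}_b))_{a\in I,b\in J}$. Fix the pairs, such sets $I,J$, and the bits outside $I\cup J$. Then, modulo~$3$,
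$$
X_k=\alpha(\varepsilon_I)+\alpha'(\varepsilon_J)+\varepsilon_I^{\top}M\varepsilon_J
$$
for some functions $\alpha,\alpha'$. The matrix $(\omega^{s^\top Ms'})_{s,s'\in\F_3^r}$ is $3^{r/2}$ times a unitary matrix. The conditional expectation of $\omega^{X_k}$ is the value of the corresponding bilinear form on the vectors $2^{-r}\omega^{\alpha}$ and $2^{-r}\omega^{\alpha'}$, supported on $\{0,1\}^r$. Both have norm $2^{-r/2}$, and~(\ref{eL}) follows.

Consequently, there is $r\ge0$ with $\theta_r>0$ and $\theta_{r+1}=0$. By Fubini's theorem we can fix pairs ${\bf x}_1,\dots,{\bf x}_r,{\bf z}_1,\dots,{\bf z}_r$ and points $x^0,z^0$ with the following properties. The matrix $M=(\Delta({\bf x}_a,{\bf z}_b))$ is nonsingular, and for almost all $(x,z)$ it becomes singular when the pairs ${\bf x}=(x^0,x)$ and ${\bf z}=(z^0,z)$ are added. This means that
$$
\Delta({\bf x},{\bf z})=\sum_{a,b}\Delta({\bf x},{\bf z}_b)\,(M^{-1})_{ba}\,\Delta({\bf x}_a,{\bf z}).
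$$
So $U(x,z)$ is determined, almost everywhere, by the values of $U(x,\cdot)$ and $U(z,\cdot)$ at finitely many fixed points. These values are $0$ or~$1$, whence $U$ is a step graphon.

\subsection{Tilting by the degree}

For a graphon $U$, let $d(x)=\int U(x,x')\,d\mu(x')$ be its degree function. For real $h$, the {\it tilted graphon\/} $U^h$ is the same function $U$, with $\mu$ replaced by the probability measure proportional to $e^{hd}\mu$.

\begin{proposition}\label{pT}
Let $W$ be a rational step graphon, and let $U$ be size equivalent to~$W$. Then
\begin{itemize}
\item[\rm(a)] $\|U\|=\|W\|$, and $U$ has finite rank as an integral operator;
\item[\rm(b)] the degree functions of $U$ and $W$ have the same distribution, and $U^h$ is size equivalent to $W^h$ for every real~$h$.
\end{itemize}
\end{proposition}

The following notation applies to both graphons; a subscript or superscript $U$ or $W$ indicates which one is meant. The edge density $\rho=\E X_2$ is the same for both. Put
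$$
\bar d=d-\rho,\qquad U_0(x,x')=U(x,x')-\bar d(x)-\bar d(x')-\rho,
$$
and let $\lambda_j$ be the nonzero eigenvalues of~$U_0$. For $k\ge2$ and real $\beta$, set
$$
y=\frac{\ii\beta}{k-1},\qquad T=\sum_a\bar d(x_a),\qquad Y=\frac1{k-1}\sum_{a<b}U_0(x_a,x_b).
$$
Then $y\sum_{a<b}U(x_a,x_b)=\ii\beta(k\rho/2+T+Y)$. Define
$$
H_k(\beta)=e^{-\ii\beta(k\rho/2+T)}\prod_{a<b}\bigl(1+yU(x_a,x_b)\bigr).
$$
We have $|H_k(\beta)|\le e^{\beta^2/2}$ and, for $|y|<1$,
\begin{equation}\label{eH}
H_k(\beta)=\exp\Bigl(\ii\beta Y+\sum_{n\ge2}\frac{(-1)^{n-1}y^n}n\sum_{a<b}U(x_a,x_b)^n\Bigr).
\end{equation}
By Eq.~(\ref{eZ}), size equivalence means that
\begin{equation}\label{eQ}
\E_U\bigl[e^{\ii\beta T}H_k(\beta)\bigr]=\E_W\bigl[e^{\ii\beta T}H_k(\beta)\bigr]\qquad\text{for all $k\ge2$ and all }\beta.
\end{equation}
Since $W$ is rational, there is $\beta_0>0$ with $e^{\ii\beta_0\bar d_W}=1$ almost everywhere.

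\bigskip
{\it\bfseries Step 1: the limit.}
The term $n=2$ in Eq.~(\ref{eH}) tends to $\beta^2\|U\|^2/4$ in probability, and the remaining terms add up to $O(1/k)$. Hence
\begin{equation}\label{eA}
\E\bigl|H_k(\beta)-e^{\beta^2\|U\|^2/4}e^{\ii\beta Y}\bigr|\to0.
\end{equation}
By Proposition~\ref{pU}, $\E H_k(\beta)$ tends to the nonzero number
$$
\Gamma(\beta)=e^{\beta^2\|U\|^2/4}\prod_je^{-\ii\beta\lambda_j/2}(1-\ii\beta\lambda_j)^{-1/2}.
$$
In particular, at $\beta=\beta_0$ the right-hand side of Eq.~(\ref{eQ}) has a nonzero limit.

Let $c=\int e^{\ii\beta_0\bar d_U}d\mu$, and suppose that $|c|<1$. Let $Y'$ be obtained from $Y$ by deleting the terms that involve one of the first $l=\lfloor\sqrt k\rfloor$ points. The terms of $Y$ are pairwise orthogonal, so $\E(Y-Y')^2=O(l/k)$. By independence, $|\E\,e^{\ii\beta_0(T+Y')}|\le|c|^l$. Together with~(\ref{eA}), this shows that the left-hand side of Eq.~(\ref{eQ}) tends to~$0$ at $\beta=\beta_0$, a contradiction.

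So $e^{\ii\beta_0\bar d_U}=c$ almost everywhere, and the left-hand side equals $c^k\,\E_UH_k(\beta_0)$. It converges to a nonzero limit, which forces $c=1$. We have shown that, for both graphons,
\begin{equation}\label{eR}
e^{\ii\beta T}=1\quad\text{almost surely, for }\beta\in\beta_0\Z.
\end{equation}
It follows that $\Gamma_U=\Gamma_W$ on $\beta_0\Z$. Now
$$
4\log|\Gamma(\beta)|=\beta^2\|U\|^2-\sum_j\log(1+\beta^2\lambda_j^2),
$$
and the last sum is $o(\beta^2)$ because $\sum\lambda_j^2<\infty$. Therefore $\|U\|=\|W\|$. The sum for $U$ then equals that for $W$ on $\beta_0\Z$, so it is $O(\log\beta)$ there as $\beta\to\infty$. Hence $U_0$ has only finitely many nonzero eigenvalues. This proves~(a).

Let $\tau=\sum\lambda_j$. Comparing the squares of $\Gamma_U$ and $\Gamma_W$, we obtain
$$
\frac{\prod_j(1-\ii\beta\lambda^U_j)}{\prod_j(1-\ii\beta\lambda^W_j)}=e^{-\ii\beta(\tau_U-\tau_W)},\qquad\beta\in\beta_0\Z.
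$$
The rational function on the left has modulus $1$ at these points, so it has a finite limit at infinity. The right-hand side is a geometric progression of modulus~$1$, and it can converge only if it is identically~$1$. So the two spectra coincide, and $\Gamma_U=\Gamma_W$ everywhere.

\bigskip
{\it\bfseries Step 2: the full expansion.}
For $s=0,1,2,\dots$ put $B_{s,k}(\beta)=\E[T^sH_k(\beta)]$. We claim that, for each of the two graphons and for every $L$,
\begin{equation}\label{eB}
B_{s,k}(\beta)=\Gamma(\beta)\sum_{l=0}^Lk^{(s-l)/2}R_{s,l}(\beta)+O\bigl(k^{(s-L-1)/2}\bigr),
\end{equation}
uniformly on bounded real intervals, where the $R_{s,l}$ are rational functions without real poles.

By (a), we can write $U_0(x,x')=\sum_j\lambda_je_j(x)e_j(x')$, a finite sum with bounded, orthonormal, centered eigenfunctions~$e_j$. We use this formula to define $U_0$ and $U$ on the diagonal as well. Choose $N\ge L+2$. Let $\Phi(x)$ be the vector of all monomials of degree at most $2N$ in $\bar d(x)$ and the $e_j(x)$, each with its mean subtracted. Put $V=k^{-1/2}\sum_a\Phi(x_a)$, and let $V_j$ be the coordinate of $V$ corresponding to~$e_j$.

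Write each sum over $a<b$ as half the difference between the sum over all $(a,b)$ and the sum over $a=b$. We see that
$$
\frac{k-1}k\,Y\qquad\text{and}\qquad k^{-2}\sum_{a<b}U(x_a,x_b)^n,\quad 2\le n\le N,
$$
are polynomials in $k^{-1/2}$ and $V$, of degree at most $2$ in~$V$. Their terms free of $k^{-1/2}$ are $\frac12\sum\lambda_j(V_j^2-1)$ and $\frac12\iint U^n$, respectively. The terms with $n>N$ in Eq.~(\ref{eH}) add up to $O(k^{1-N})$. Hence the exponent in Eq.~(\ref{eH}) is
$$
\frac{\beta^2\|U\|^2}4+\frac{\ii\beta}2\sum_j\lambda_j(V_j^2-1)+\sum_{l=1}^Lk^{-l/2}\Pi_l(\beta,V)+O\bigl(k^{-(L+1)/2}(1+|V|^2)\bigr),
$$
where the $\Pi_l$ are polynomials of degree at most $2$ in~$V$.

On the event $|V|\le k^{1/4}$ the last two terms are bounded, and we expand their exponential by Taylor's formula. The complementary event has probability $O(e^{-c_0\sqrt k})$ for some $c_0>0$, by Hoeffding's inequality. It is negligible because $H_k$ is bounded and $|V|=O(\sqrt k)$. The moments of $V$ are bounded, and $T/\sqrt k$ is a coordinate of~$V$. So, up to the error allowed in Eq.~(\ref{eB}),
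$$
B_{s,k}(\beta)=e^{\beta^2\|U\|^2/4-\ii\beta\tau/2}\sum_{l=0}^Lk^{(s-l)/2}\,\E f_l(V),
$$
where each $f_l(v)$ is a polynomial in $\beta$ and $v$ multiplied by $\exp(\frac{\ii\beta}2\sum\lambda_jv_j^2)$.

Apply Proposition~\ref{pE} to the functions~$f_l$. Their derivatives have the same form. The coordinates $g_j$ of the Gaussian vector $g$ are independent and standard, and each other coordinate is a linear combination of them plus a Gaussian variable independent of them. The claim now follows from the formula
$$
\E\bigl[g_j^{2n}e^{\ii\beta\lambda_jg_j^2/2}\bigr]=(2n-1)!!\,(1-\ii\beta\lambda_j)^{-n-1/2}
$$
and the vanishing of the odd moments.

\bigskip
{\it\bfseries Step 3: interpolation.}
We prove by induction on $s$ that $B^U_{s,k}(\beta)=B^W_{s,k}(\beta)$ for all $k\ge2$ and all~$\beta$. Differentiate Eq.~(\ref{eQ}) $s$ times at a point $\beta\in\beta_0\Z$. By Eq.~(\ref{eR}), the sum
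$$
\sum_{n=0}^s\binom sn\,\ii^n\,\frac{d^{s-n}B_{n,k}}{d\beta^{s-n}}(\beta)
$$
is the same for $U$ and~$W$. The terms with $n<s$ agree by the induction hypothesis. So the difference $\Theta_k=B^U_{s,k}-B^W_{s,k}$ vanishes on $\beta_0\Z$ for every~$k$.

Since $\Gamma_U=\Gamma_W\ne0$, Eq.~(\ref{eB}) shows that $R^U_{s,l}=R^W_{s,l}$ on $\beta_0\Z$ for every~$l$. These functions are rational, so they coincide identically. Using Eq.~(\ref{eB}) again, we conclude that the maximum of $|\Theta_k|$ on $[-1,1]$ decreases faster than any power of~$k$.

By the definition of $H_k$, the $m$th derivative of $\Theta_k$ is $O(k^{s+m})$ on $[-1,1]$. Approximating $\Theta_k^{(m)}(0)$ by the $m$th finite difference with step $k^{-K}$, for arbitrarily large fixed~$K$, we see that it also decreases faster than any power of~$k$.

On the other hand, $(k-1)^m\Theta_k^{(m)}(0)$ is a polynomial in~$k$ for $k\ge2$. Indeed, it is a combination, with coefficients polynomial in~$k$, of expectations of the form
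$$
\E\Bigl[T^n\sum_{G\subset K_k,\ |E(G)|=e}\ \prod_{ab\in E(G)}U(x_a,x_b)\Bigr],\qquad n\le s+m,\quad e\le m,
$$
for the two graphons. Expand $T^n$ and group the terms by the isomorphism type of the pattern formed by their indices. There are finitely many types, and each occurs a polynomial number of times. A polynomial tending to $0$ is zero. So all derivatives of the entire function $\Theta_k$ vanish at~$0$, which completes the induction.

Summing over $s$ with coefficients $h^s/s!$, we find that $\E[e^{hT}H_k(\beta)]$ is the same for $U$ and $W$, for all complex~$h$. Replace $h$ by $h+\ii\beta$ and recall that $\rho$ is common. It follows that
$$
\E\Bigl[\prod_ae^{hd(x_a)}\prod_{a<b}\bigl(1+yU(x_a,x_b)\bigr)\Bigr]
$$
is the same polynomial in $y$ for both graphons. For $k=2$ and $y=0$ this says that the degree functions have the same Laplace transform. Dividing by $(\int e^{hd}d\mu)^k$, we get $Z_k(U^h;y)=Z_k(W^h;y)$. This proves~(b).

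\subsection{Rational step graphons: proof of Theorem~\ref{tr}}

Let $U$ be size equivalent to a rational step graphon~$W$. By Theorem~\ref{tm}, it is enough to show that $U$ is a step graphon.

\bigskip
{\it\bfseries Values $0$ and $1$.}
Here $\iint U^2=\iint W^2=\iint W=\iint U$ by Proposition~\ref{pT}(a). So $U$ takes the values $0$ and $1$ almost everywhere. It also has finite rank: $U(x,x')=\sum_{j\le r}\nu_j\phi_j(x)\phi_j(x')$ almost everywhere, with orthonormal $\phi_j$ and $\nu_j\ne0$. Choose points $z_1,\dots,z_r$ such that the vectors $(\phi_j(z_a))_{j\le r}$ form a basis of~$\R^r$, and such that $U(x,z_a)$ is given by this formula and lies in $\{0,1\}$ for almost all~$x$. Then the vector $(\phi_j(x))_{j\le r}$ is determined by the $r$ numbers $U(x,z_a)$. It takes finitely many values, and $U$ is a step graphon.

\bigskip
{\it\bfseries Distinct degrees.}
Write $d_u=n_u/D$ with integers $n_u$ and $D>0$. For a positive rational number $\sigma$ and $h=D\log\sigma$, the weights of $W^h$ are proportional to $w_u\sigma^{n_u}$. So $W^h$ is rational, and Proposition~\ref{pT} applies to the pair $U^h,W^h$ as well.

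Suppose that $d_1,\dots,d_q$ are distinct. By Proposition~\ref{pT}(b), the sets $L_u=\{x:d_U(x)=d_u\}$ have measures~$w_u$. Put $f_v(x)=\int_{L_v}U(x,x')\,d\mu(x')$. Up to a common normalizing factor, the degree function of $U^h$ is $\sum_v\sigma^{n_v}f_v(x)$, and the degrees of $W^h$ are $\sum_v\sigma^{n_v}w_vA_{uv}$. Almost every value of the former is one of the latter. As $\sigma\to1$, the former tends uniformly to $d_U$, and the latter tend to the distinct numbers~$d_u$. Hence, for all rational $\sigma$ close to~$1$,
$$
\sum_v\sigma^{n_v}f_v(x)=\sum_v\sigma^{n_v}w_vA_{uv}\qquad\text{for almost all }x\in L_u.
$$
The exponents $n_v$ are distinct, so $f_v=w_vA_{uv}$ almost everywhere on~$L_u$.

Thus the orthogonal projection of $U$ to the functions constant on all the sets $L_u\times L_v$ has the values~$A_{uv}$. Its norm is $\|W\|=\|U\|$. Therefore $U$ coincides with this projection and is a step graphon.

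\bigskip
{\it\bfseries The general rigid case.}
We use downward induction on the number of classes in the partition $\mathcal P$ of the steps by degree. If $\mathcal P$ does not consist of singletons, then it is not equitable. So there are steps $u,u'$ of equal degree for which
$$
\sum_v\sigma^{n_v}w_v(A_{uv}-A_{u'v})
$$
is a nonzero polynomial in~$\sigma$. Take a rational $\sigma$ that is not its root and is so close to $1$ that different degrees remain different. Then the partition by degree of $W^h$ strictly refines~$\mathcal P$.

Any equitable partition of $W^h$ refines its partition by degree, and hence refines~$\mathcal P$. The factors $\sigma^{n_v}$ are therefore constant on its classes, so it is equitable for $W$ too. This shows that $W^h$ is rigid. By Proposition~\ref{pT}(b) and the induction hypothesis, $U^h$ is a step graphon. Tilting does not change the null sets, so $U$ is a step graphon as well.

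\subsection{Typical graphons: proof of Theorem~\ref{tb}}

In the compact space of weak isomorphism classes, consider the pairs of size equivalent graphons at cut distance at least $1/n$. By Eq.~(\ref{eZ}) and the continuity of densities, they form a compact set. Its projection to the first factor is closed. The union of these projections over all $n$ is the set of graphons that are not size forcing. Hence the size forcing graphons form a $G_\delta$ set. The other two spaces map continuously to this one, so the same is true in them.

It remains to check density. In the first space it follows from Theorem~\ref{tg}. In the third space, the rational parameters with pairwise distinct degrees are dense, and Theorem~\ref{tr} applies to them. Finally, step graphons are dense in $L^1$, and each of them is an $L^1$ limit of rational step graphons with distinct degrees. This settles the second space and completes the proof.

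\end{document}
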